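\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Alt}{\operatorname{Alt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Surface bundles over surfaces: counting zeros]{Surface bundles over surfaces: signature and simplicial volume by counting zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 55R10; Secondary 57R22}
\keywords{Surface bundle, simplicial volume, signature}

\begin{document}

\begin{abstract}
We give a short proof of the inequality $36|\sigma(E)|\leq\|E\|$ of Bucher and Campagnolo for surface bundles over surfaces. It consists in counting the zeros of a random section of a vector bundle, and uses neither mapping class groups nor bounded cohomology. We also recover their two other inequalities. The one for ramified coverings is improved and extended to all bundles with hyperbolic base and fibre.
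\end{abstract}

\maketitle

\section{Introduction}

The Euler characteristic of a surface bundle over a surface is determined by the base and the fibre. The signature is not, as Kodaira \cite{kodaira} and Atiyah \cite{atiyah} discovered, and one may ask how large it can be compared with other invariants of the total space $E$. For aspherical $E$, Kotschick \cite{kotschick} proved
$$2|\sigma(E)|\leq\chi(E),$$
and a preprint of Hamenst\"adt \cite{hamenstadt} raises the factor $2$ to $3$. Bucher \cite{bucher-product, bucher-bundles} related the Euler characteristic to the simplicial volume by
$$6\chi(E)\leq\|E\|.$$
A direct comparison does better than the combination of these estimates:

\begin{theorem}[Bucher--Campagnolo {\cite[Theorem 1.1]{BC}}]\label{thm:main}
Every oriented bundle $E$ whose base and fibre are closed oriented surfaces satisfies
$$36|\sigma(E)|\leq\|E\|.$$
\end{theorem}

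The aim of this note is to prove this more simply. The argument of \cite{BC} starts from Hirzebruch's formula $3\sigma(E)=\langle e\cup e,[E]\rangle$, where $e$ is the Euler class of the tangent bundle $V$ along the fibre. It then calls on Morita's description of $e$ through the action of the pointed mapping class group on the circle \cite{morita}, on the representation of the Euler class of $\mathrm{Homeo}_+(S^1)$ by the orientation cocycle, and on Bucher's estimate for the cup square of that cocycle \cite{bucher-polygons}.

We keep Hirzebruch's formula and replace the rest by a count. The Euler number of $V\oplus V^{\otimes3}$ is $9\sigma(E)$. Over each singular $4$-simplex we write down a section of this bundle that depends on at most five signs. When there are five, two of the $32$ choices produce a zero, of multiplicity $4$, and otherwise there is no zero. Hence
$$9|\sigma(E)|\leq 4\cdot\frac{2}{32}\,\|E\|.$$
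No cup product is computed on cochains, and the only algebra needed is a Vandermonde determinant. Apart from Hirzebruch's formula, we quote only the uniformization theorem with parameters and textbook facts about Thom classes and hyperbolic surfaces.

The method is modelled on the Milnor--Wood inequality for flat vector bundles. Counting the zeros of linearly interpolated sections is due to Sullivan \cite{sullivan}, and averaging over signs to Smillie (see \cite{gromov, bucher-monod}). For related uses of random sections, see \cite{kazarian, ANP}. Our Lemma \ref{lem:directions} is an elementary substitute for Morita's theorem, and rests on the same idea of pointing at the circle at infinity. What we add is that the count works on $V\oplus V^{\otimes 3}$ without any flat linear structure.

Two more inequalities are proved in \cite{BC}. They play no role in Theorem \ref{thm:main}, but we include short proofs, which do use Bucher's cochain technique. The first one is:

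\begin{proposition}[{\cite[Proposition 1.2]{BC}}]\label{prop:dual}
If the fibre of $E$ is not a sphere, then
$$\|e\cap[E]\|_1\leq\frac13\|E\|.$$
\end{proposition}

The hypothesis is needed, as the product of a sphere with a hyperbolic surface shows. The second one concerns bundles built from ramified coverings. We deduce it from the following bound, which we have not found in the literature.

\begin{theorem}\label{thm:mixed}
If the base and the fibre of $E$ have genus at least $2$, then
$$\|E\|\geq 6\chi(E)+9|\sigma(E)|.$$
\end{theorem}

Section \ref{sec:invariants} introduces the invariants and the one geometric lemma we need, and Section \ref{sec:main} completes the proof of Theorem \ref{thm:main}. Proposition \ref{prop:dual} and Theorem \ref{thm:mixed} are proved in Section \ref{sec:others}, and ramified coverings are discussed in Section \ref{sec:ramified}.

\section{The invariants}\label{sec:invariants}

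Throughout, $\pi\colon E\to B$ is a smooth oriented bundle whose base $B$ and fibre $F$ are closed, connected, oriented surfaces. Chains and cochains are singular, with real coefficients.

\subsection{Simplicial volume}
The seminorm $\|\zeta\|_1$ of a homology class $\zeta$ is the infimum of $\sum|a_s|$ over the cycles $\sum a_s s$ representing $\zeta$. The \emph{simplicial volume} \cite{gromov} is $\|E\|=\|[E]\|_1$.

\subsection{Signature and Euler class}
Let $V=\ker d\pi$ and let $e$ be its Euler class. A metric on $V$ turns it into a Hermitian line bundle. Since $TE\cong V\oplus\pi^*TB$, we have $p_1(TE)=e\cup e$, and Hirzebruch's signature theorem \cite[\S19]{milnor-stasheff} gives $3\sigma(E)=\langle e\cup e,[E]\rangle$. The bundle
$$W=V\oplus V^{\otimes3}$$
has Euler class $e(W)=e\cup 3e$, so
\begin{equation}\label{eq:nine}
\langle e(W),[E]\rangle=9\sigma(E).
\end{equation}

Let $p\colon W\to E$ be the projection. Fix a cocycle $\theta$ on $W$, relative to the complement of the zero section, which represents the Thom class. It has two standard properties \cite[\S\S9--10]{milnor-stasheff}.
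\begin{enumerate}[(T1)]
\item As an absolute cocycle, $\theta$ represents $p^*e(W)$.
\item Let $s\colon\Delta^4\to E$ be a singular simplex and $\Phi$ a section of $s^*W$, regarded as a singular simplex of $W$. If $\Phi$ has no zero on $\partial\Delta^4$, then $\theta(\Phi)$ is the degree of the map $(\Delta^4,\partial\Delta^4)\to(\C^2,\C^2\setminus\{0\})$ that expresses $\Phi$ in a trivialization.
\end{enumerate}

\subsection{Directions along the fibre}
By uniformization, a metric on a closed surface of genus at least $2$ is conformal to a unique hyperbolic metric, and a metric on the torus to a unique flat metric of area $1$. The new metric depends smoothly on the old one (see \cite{earle-eells}). If $F$ is not a sphere, we therefore choose the metric on $V$ to be hyperbolic, or flat, on every fibre.

\begin{lemma}\label{lem:directions}
Suppose that $F$ has genus at least $2$. With each singular simplex $s\colon\Delta^n\to E$ one can associate continuous unit sections $u_0,\dots,u_n$ of $s^*V$, one for each vertex, in such a way that:
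\begin{enumerate}[(a)]
\item on a face of $s$, the sections of the vertices of that face restrict to the sections associated with the face;
\item if $u_i$ and $u_j$ agree at one point, they agree everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F_x$ be the fibre through $x\in E$. A non-trivial $\gamma\in\pi_1(F_x,x)$ acts as a hyperbolic isometry on the pointed universal cover of $F_x$. Let $u(x,\gamma)\in V_x$ be the unit vector at the base point that aims at the attracting fixed point of $\gamma$. In a hyperbolic surface group, the stabilizer of a point at infinity is cyclic. So $u(x,\gamma)=u(x,\gamma')$ if and only if $\gamma^m=\gamma'^{\,m'}$ for some $m,m'>0$.

The groups $\pi_1(F_x,x)$ form a local system on $E$, and $u(x,\gamma)$ is continuous when $\gamma$ is transported in this system. Indeed, in a local unit frame of $V$, the matrix of $\gamma$ in $\mathrm{PSL}_2(\R)$ is obtained by developing the metric along a loop. It varies continuously with $x$, and so does its attracting fixed point.

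Now pick a non-trivial $\gamma_x\in\pi_1(F_x,x)$ for every $x$, with no continuity requirement. The local system is trivial over $\Delta^n$, so the element picked at the $i$-th vertex of $s$ extends uniquely to a section $\gamma_i(t)$, $t\in\Delta^n$. Set $u_i(t)=u(s(t),\gamma_i(t))$. Uniqueness gives (a). Property (b) holds because a relation $\gamma_i(t)^m=\gamma_j(t)^{m'}$ at one point persists at all points.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

For $r$ in the unit circle $S^1\subset\C$, put $w(r)=(r,r^3)\in\C^2$, and note that $w(-r)=-w(r)$. This is the symmetric moment curve of convex geometry \cite{barvinok-novik}.

\begin{lemma}\label{lem:vandermonde}
If $k\leq4$ and $r_1,\dots,r_k\in S^1$ have distinct squares, then $w(r_1),\dots,w(r_k)$ are linearly independent over $\R$.
\end{lemma}

\begin{proof}
A real relation $\sum\lambda_iw(r_i)=0$ and its complex conjugate give $\sum\lambda_ir_i^m=0$ for $m=-3,-1,1,3$. This is a Vandermonde system with distinct nodes $r_i^2$ and unknowns $\lambda_ir_i^{-3}$, so all $\lambda_i$ vanish.
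\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $F$ is a sphere, then $H_2(E)$ has dimension at most $2$ and contains the class $[F]$, which has self-intersection zero and is non-zero because $\langle e,[F]\rangle=2$. Thus $\sigma(E)=0$. If $F$ is a torus, the parallel vector fields on the fibres form a plane bundle over $B$ whose pull-back is $V$. Then $e\cup e=0$ and again $\sigma(E)=0$. From now on $F$ has genus at least $2$, and $B$ is arbitrary.

\medskip
\emph{Step 1: lifting chains to $W$.}
Let $s\colon\Delta^n\to E$ be a singular simplex. In a unitary trivialization of $s^*V$, the sections of Lemma \ref{lem:directions} become maps $u_i\colon\Delta^n\to S^1$. A \emph{choice of roots} is a tuple of continuous maps $r_i\colon\Delta^n\to S^1$ with $r_i^2=u_i$, such that $r_i=r_j$ whenever $u_i=u_j$. There are $2^m$ choices, where $m$ is the number of distinct $u_i$. Each of them defines a section of $s^*W$, given in barycentric coordinates by
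$$\Phi_r(t)=\left(\Big(\sum_i t_i\,r_i(t)\Big)^2,\ \Big(\sum_i t_i\,r_i(t)^3\Big)^2\right).$$
A change of trivialization multiplies all $u_i$ by a function $g$, hence all $r_i$ by a square root of $g$, hence the two components of $\Phi_r$ by $g$ and $g^3$. This is how sections of $V\oplus V^{\otimes3}$ transform, so the family of the $\Phi_r$ does not depend on the trivialization. Regard the $\Phi_r$ as singular simplices of $W$ and let
$$A(s)=2^{-m}\sum_r\Phi_r\in C_n(W)$$
be their average.

By (a) and (b), a choice of roots for $s$ restricts to a choice of roots for any given face, and all choices for that face arise equally often. Moreover $\Phi_r$ restricts to the corresponding section over the face. So $A$ is a chain map, and clearly $p_*A=\mathrm{id}$. By (T1) and \eqref{eq:nine}, every fundamental cycle $\sum a_ss$ of $E$ satisfies
\begin{equation}\label{eq:count}
9\sigma(E)=\sum a_s\,\theta(A(s)).
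\end{equation}

\medskip
\emph{Step 2: $|\theta(A(s))|\leq\frac14$ for every $4$-simplex $s$.}
Write $\Phi_r=q\circ\Psi_r$, where
$$\Psi_r(t)=\sum_i t_i\,w(r_i(t))\qquad\text{and}\qquad q(a,b)=(a^2,b^2).$$
The map $q$ vanishes only at the origin and has degree $4$.

If two of the $u_i$ are equal, then $\Psi_r(t)$ is a convex combination of at most four distinct vectors $w(r_i(t))$. They are independent by (b) and Lemma \ref{lem:vandermonde}. So no $\Phi_r$ has a zero, and $\theta(A(s))=0$.

Otherwise there are $32$ choices of roots, and at every point any four of the five vectors $w(r_i(t))$ are independent. Fix $o\in\Delta^4$. At a point of $\partial\Delta^4$ at most four $t_i$ are non-zero, so the maps
$$t\longmapsto\sum_i t_i\,w\big(r_i((1-\lambda)t+\lambda o)\big),\qquad 0\leq\lambda\leq1,$$
have no zero there. Thus $\Psi_r$ has the same degree as the affine map $t\mapsto\sum t_iw_i$, where $w_i=w(r_i(o))$. This degree is $\pm1$ if $0$ lies in the convex hull of the $w_i$, and $0$ if not.

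Up to scaling, the $w_i$ satisfy a unique linear relation $\sum\mu_iw_i=0$, and no $\mu_i$ vanishes. The origin lies in their convex hull exactly when all $\mu_i$ have the same sign. Replacing $r_i$ by $-r_i$ changes the sign of $w_i$, hence of $\mu_i$, so this happens for exactly two of the $32$ choices. By (T2),
$$|\theta(A(s))|\leq4\cdot\frac2{32}=\frac14.$$

\medskip
Inserting this in \eqref{eq:count} gives $36|\sigma(E)|\leq\sum|a_s|$ for every fundamental cycle, which is the theorem.
\end{proof}

\begin{remark}
Over a base of any dimension, the same count with the curve $(r,r^3,\dots,r^{2k-1})$ represents $e^k$ by a cocycle bounded by
$$\frac{2^k\cdot2^{-2k}}{1\cdot3\cdots(2k-1)}=\frac{k!}{(2k)!}.$$
This is the coefficient in the combinatorial formulas of Igusa \cite{igusa} and Mnev--Sharygin \cite{mnev-sharygin}, which are derived from a connection form.
\end{remark}

\section{Proofs of Proposition \ref{prop:dual} and Theorem \ref{thm:mixed}}\label{sec:others}

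If $F$ is a torus, then $e$ is pulled back from $B$, so $e\cap[E]$ is a multiple of $[F]$ and has seminorm zero. We may thus assume in this section that $F$ has genus at least $2$.

\subsection{The orientation cocycle}
For a singular $2$-simplex $s$, let $c(s)\in\{1,-1,0\}$ record whether $(u_0,u_1,u_2)$ is positively ordered on the circle, negatively ordered, or has a repetition. Permuting the vertices of $s$ permutes the $u_i$, so $c$ is alternating.

Repeat the argument of Section \ref{sec:main} with $V$ in place of $W$ and with the sections $(\sum t_ir_i)^2$. When the $u_i$ are distinct, two of the eight choices of roots produce a zero, of multiplicity $2$. A triangle $(r_0,r_1,r_2)$ that contains the origin is oriented oppositely to $(r_0^2,r_1^2,r_2^2)$, since squaring doubles its three arcs. We recover the fact \cite{morita} that $-\frac12c$ is a cocycle representing $e$.

If $B$ has genus at least $2$, we can do the same for $B$, viewed as a bundle over a point, and pull the result back to $E$. This gives an orientation cocycle $c'$ such that $-\frac12c'$ represents $e'=\pi^*e(TB)$.

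\subsection{Alternated products}
The operator $\Alt$, which takes the signed average of a cochain over all orderings of the vertices, is chain homotopic to the identity \cite[Appendix B]{fujiwara-manning} and does not increase the sup norm. Let $a,b$ be alternating $2$-cochains, fix a $4$-simplex, and write $a_{ij}=a(0,i,j)$ for the value of $a$ on the face with vertices $0,i,j$. As in \cite{bucher-product}, sorting the permutations by their middle entry shows that $\Alt(a\cup b)$ is the mean of
$$P(a,b)=\tfrac16\left(a_{12}b_{34}-a_{13}b_{24}+a_{14}b_{23}+a_{23}b_{14}-a_{24}b_{13}+a_{34}b_{12}\right)$$
over the five cyclic relabellings of the vertices. Permuting the labels $1,2,3,4$ changes at most the sign of $P$.

In the estimates below we may assume that the five points of the circle that define $c$ are distinct, and likewise for $c'$. To see this, move all these points by small independent rotations, uniformly distributed in $[-\varepsilon,\varepsilon]$. The mean of each value of $c$ or $c'$ is its original value, so the same holds for every term that is linear in $c$ and in $c'$ separately. It also holds for $\Alt(c\cup c)$ and $\Alt(c'\cup c')$. Each of them is an alternating function of five points, so it vanishes, and has mean zero, as soon as two points coincide.

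\begin{proof}[Proof of Proposition \ref{prop:dual}]
By the Hahn--Banach theorem \cite[\S1.1]{gromov}, $\|e\cap[E]\|_1$ is the supremum of $|\langle e\cup[b],[E]\rangle|$ over the $2$-cocycles $b$ with $\|b\|_\infty\leq1$, which may be taken alternating. We estimate this as Bucher does in \cite{bucher-product, bucher-bundles}. Relabel the vertices so that $c_{ij}=1$ for $1\leq i<j\leq4$. The cocycle relation $b_{34}-b_{24}+b_{23}=b(2,3,4)$ gives
$$6P(c,b)=b(2,3,4)+b_{14}-b_{13}+b_{12}.$$
Hence $\|\Alt(c\cup b)\|_\infty\leq\frac23$, and $|\langle e\cup[b],[E]\rangle|\leq\frac13\|E\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mixed}]
Let $f=\frac12(c\pm c')$. Since $e'\cup e'=0$ and $e\cup e'$ is the Euler class of $TE$,
$$\langle f\cup f,[E]\rangle=3\sigma(E)\pm2\chi(E).$$
It is therefore enough to show that $|P(f,f)|\leq\frac13$ for both signs.

Cutting each of the two circles at the point labelled $0$ gives two linear orders on $\{1,2,3,4\}$. For the minus sign, reverse the second one. Then $f_{ij}=1$ if $i$ precedes $j$ in both orders, $f_{ij}=-1$ if $i$ follows $j$ in both, and $f_{ij}=0$ otherwise. We have
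$$3P(f,f)=f_{12}f_{34}-f_{13}f_{24}+f_{14}f_{23}.$$
If the two orders coincide, this is $\pm(1-1+1)$. If they do not, relabel so that $f_{12}=0$. Should both remaining products be non-zero, transitivity forces $f_{13}=f_{23}$ and $f_{14}=f_{24}$, and they cancel. In all cases $|3P(f,f)|\leq1$.
\end{proof}

\section{Ramified coverings}\label{sec:ramified}

The bundles $E\to\Sigma'$ of \cite[Section 5]{BC} are cyclic coverings, of degree $d\geq2$, of a product $\Sigma'\times\Sigma$ of hyperbolic surfaces. The branch locus $D$ is the disjoint union of the graphs of $d$ unramified coverings $\Sigma'\to\Sigma$. Each graph has self-intersection $\chi(\Sigma')$, so Hirzebruch's formula for cyclic ramified coverings \cite{hirzebruch} reads
$$\sigma(E)=d\,\sigma(\Sigma'\times\Sigma)-\frac{d^2-1}{3d}\,D\cdot D=\frac{d^2-1}{3}\,|\chi(\Sigma')|.$$
Theorem \ref{thm:mixed} now gives
$$\|E\|\geq6\chi(E)+3(d+1)(d-1)\,|\chi(\Sigma')|.$$
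This implies \cite[Theorem 1.3]{BC}, which has the coefficient $6$ in place of $3(d+1)$.

\end{document}
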